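\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\ka}{\mathcal A}
\newcommand{\kb}{\mathcal B}
\newcommand{\ke}{\mathcal E}
\newcommand{\ki}{\mathcal I}
\newcommand{\kj}{\mathcal J}
\newcommand{\ko}{\mathcal O}
\newcommand{\ks}{\mathcal S}
\newcommand{\bX}{\mathbf X}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Roots of ribbons]{Roots of ribbons and primitive multiple schemes on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive multiple scheme is a thickening of a smooth variety $X$ which is locally a multiple of a smooth divisor in a smooth variety. Dr\'ezet classified these schemes for $X=\P_m$, $m\geq2$. All are trivial, apart from one double and one quadruple structure on $\P_2$, and these two carry no non trivial line bundle.

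We give a short, self-contained proof. The first non trivial step of a thickening of $\P_m$ is an $n$-th root of a double structure, with the same Picard group. This reduces the theorem to multiplicity $2$, where it follows from the Euler sequence and from lifting homogeneous coordinates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected complex variety. A {\em primitive multiple scheme} with support $X$ is a Cohen--Macaulay scheme $Y$, with $Y_{red}=X$, whose points have neighborhoods that embed in smooth varieties of dimension $\dim(X)+1$. Write $\ki$ for the ideal sheaf of $X$ in $Y$. The least $r$ with $\ki^r=0$ is the {\em multiplicity} of $Y$, and the ideals $\ki^j$ define subschemes
\[X=X_1\subset X_2\subset\cdots\subset X_r=Y .\]
For $r\geq2$ the sheaf $L=\ki/\ki^2$ is invertible on $X$, and is called the {\em associated line bundle}. The scheme $Y$ is {\em trivial} if $\ko_Y$ is isomorphic to the truncated symmetric algebra $\ko_X\oplus L\oplus\cdots\oplus L^{r-1}$, that is, if $Y$ is an infinitesimal neighborhood of the zero section of $L^*$. The reduced scheme $X$ counts as trivial.

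The schemes of multiplicity $2$, or {\em ribbons}, were classified by Bayer and Eisenbud \cite{BE}. A ribbon on $\P_2$ with zero Picard group appears in \cite[III, Ex.~5.9]{Ha}; see also \cite{GGP}, \cite{BMR}, and, for its blowing-ups and its sheaves, \cite{Dr2}, \cite{Dr3}. A theory covering all multiplicities and dimensions was developed by Dr\'ezet in \cite{Dr}.

\medskip

{\em Notations:} -- From now on $X=\P_m$ with $m\geq2$. The homogeneous coordinates are $x_0,\ldots,x_m$, and $U_i$ is the chart $x_i\neq0$.

-- Isomorphisms between schemes with support $X$ are required to induce the identity on $X$. Algebras are commutative $\C$-algebras.

\subsection{The classification on projective spaces}

Our purpose is to give a simpler proof of the following result (\cite{Dr}, theorems 8.0.1, 8.0.2 and 8.0.3).

\begin{theorem}[Dr\'ezet]\label{main}
{\bf 1 --} For $m\geq3$, every primitive multiple scheme with support $\P_m$ is trivial.

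{\bf 2 --} Up to isomorphism, $\P_2$ supports exactly two non trivial primitive multiple schemes: $\bX_2$, of multiplicity $2$ with $L=\ko_{\P_2}(-3)$, and $\bX_4$, of multiplicity $4$ with $L=\ko_{\P_2}(-1)$.

{\bf 3 --} We have $\Pic(\bX_2)=\Pic(\bX_4)=0$. In particular neither scheme is quasi-projective.
\end{theorem}

\subsection{Reduction to ribbons}

In \cite{Dr} the theorem is deduced from the general theory. That proof uses the cohomology of sheaves of non abelian groups (2.2 and 4.2--4.4 there), the action of automorphisms on spaces of extensions (6.5, 6.6), a formula for the obstruction to extending a bundle (7.1.2), and the evaluation of this obstruction on explicit cocycles (5.4, 8.1--8.3). We replace all of these by two observations.
\begin{enumerate}
\item[--] If a ribbon on $\P_m$ has a non trivial line bundle, then the coordinates $x_i$ lift to it and give a retraction onto $\P_m$. So no obstruction has to be evaluated.
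\item[--] If $X_n$ is trivial, the inverse image of $\ko_X\subset\ko_{X_n}$ in $\ko_{X_{n+1}}$ is the structure sheaf of a ribbon. One recovers $X_{n+1}$ by taking an $n$-th root of the ideal of this ribbon, and the Picard group does not change. So only ribbons have to be classified.
\end{enumerate}
The unique non trivial ribbon has ideal $\ko_{\P_2}(-3)$, and the two schemes of the theorem correspond to the two divisors $n=1$ and $n=3$ of $3$.

Several ingredients are borrowed. The plan of examining the first non trivial $X_j$, and of using the ideal $\ki$ to show that it extends no further, comes from \cite{Dr}. The classification of ribbons by $H^1(T_X\otimes N)$ is classical (\cite[\S1]{BE}, \cite[III, Ex.~4.10]{Ha}), and we include its proof. The exact sequence of units is the one used in \cite[III, Ex.~4.6 and 5.9]{Ha}. Extending a map to projective space by lifting sections, and the exponential of a nilpotent ideal, are standard devices. Our roots imitate the construction of cyclic covers \cite[\S3]{EV}. To our knowledge, what is new is the use of the two observations above to prove theorem \ref{main}. The results of \cite{Dr} on other supports are neither used nor reproved.

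\subsection{Outline of the paper}

Chapter 2 collects elementary facts about $\P_m$ and about the ideal $\ki$. Chapter 3 treats ribbons, and chapter 4 their roots. Theorem \ref{main} is proved in chapter 5.

\section{Preliminaries}

\subsection{Cohomology of projective spaces}

We use the equality $\Pic(X)=\Z\cdot\ko_X(1)$, the Euler sequence, and the cohomology of line bundles on $X$ (\cite{Ha}, II.6.17, II.8.13 and III.5.1). For every $k\in\Z$,
\begin{equation}\label{van}
H^1(X,\ko_X(k))=0 .
\end{equation}
The space $H^2(X,\ko_X(k))$ is zero if $m\geq3$, and is Serre dual to the space of forms of degree $-k-3$ if $m=2$.

\begin{lemma}\label{euler}
The space $H^1(X,T_X(k))$ has dimension $1$ if $(m,k)=(2,-3)$, and is zero otherwise.
\end{lemma}

\begin{proof}
By \eqref{van} and the Euler sequence
\[0\lra\ko_X(k)\lra\ko_X(k+1)^{\oplus(m+1)}\lra T_X(k)\lra0 ,\]
this space is the kernel of
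\[(x_0,\ldots,x_m):H^2(\ko_X(k))\lra H^2(\ko_X(k+1))^{\oplus(m+1)} .\]
For $m\geq3$ it is zero. For $m=2$ its dual is the part of degree $-k-3$ of the graded ring $\C[x_0,x_1,x_2]/(x_0,x_1,x_2)=\C$.
\end{proof}

\subsection{The ideal sheaf of $X$}\label{ideal}

Let $Y$ be a primitive multiple scheme, embedded near a point $P$ in a smooth variety $S$ of dimension $m+1$. The ring $\ko_{S,P}$ is factorial, so $X$ is defined by a prime element $t$. Since $Y$ has no embedded component, its ideal is $(t)$-primary, hence equal to $(t^r)$ for some $r$. This $r$ is the length of $\ko_Y$ at the generic point, so it is independent of $P$ and is the multiplicity. It follows that $X_j$ is primitive of multiplicity $j$, and that for $1\leq j<r$:
\begin{enumerate}
\item[(a)] multiplication gives an isomorphism $L^j\simeq\ki^j/\ki^{j+1}$;
\item[(b)] $\ki/\ki^{j+1}$ is a line bundle on $X_j$ whose restriction to $X$ is $L$.
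\end{enumerate}

\section{Ribbons}

\subsection{Definition and classification}

Let $N$ be a line bundle on $X$. A {\em ribbon with ideal $N$} is a ringed space $R=(X,\kb)$ which fits in an exact sequence
\[0\lra N\overset{\iota}{\lra}\kb\lra\ko_X\lra0 ,\]
where $\kb\to\ko_X$, $b\mapsto\bar b$, is a morphism of sheaves of algebras and $b\,\iota(a)=\iota(\bar ba)$. Thus $\iota(N)^2=0$, and $b$ is invertible whenever $\bar b$ is. Given $R$ and $N$, the map $\iota$ is unique up to a factor in $\C^*$. A {\em splitting} is a section $\ko_X\to\kb$ which is a morphism of algebras; equivalently, it is a retraction $R\to X$.

There is a splitting $\sigma_i$ over each chart $U_i$. Indeed the coordinates of $U_i$ lift to $\kb(U_i)$, because $H^1(U_i,N)=0$. This defines $\sigma_i$ on the polynomial ring $\ko_X(U_i)$, and then on its localizations. So $R$ is isomorphic over $U_i$ to $U_i\times\Spec(\C[\epsilon]/(\epsilon^2))$, and ribbons are the same as primitive multiple schemes of multiplicity $2$.

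\begin{proposition}\label{ribbons}
A non split ribbon with ideal $N$ exists if and only if $m=2$ and $N\simeq\ko_X(-3)$. It is then unique up to isomorphism of schemes.
\end{proposition}

\begin{proof}
The maps $D_{ij}=\iota^{-1}(\sigma_j-\sigma_i)$ are derivations $\ko_X\to N$ over $U_i\cap U_j$, and form a $1$-cocycle of $T_X\otimes N$. We recover $\kb$ by gluing the algebras $(\ko_X\oplus N)_{|U_i}$ along the maps $(f,a)\mapsto(f,a+D_{ij}f)$, and any cocycle defines a ribbon in this way. The other splittings over $U_i$ are the $\sigma_i+\iota D_i$, with $D_i$ any derivation, so changing the $\sigma_i$ adds an arbitrary coboundary.

Hence the class of $(D_{ij})$ in $H^1(X,T_X\otimes N)$ determines $R$, every class occurs, and the class is zero exactly when $R$ is split. Replacing $\iota$ with $\lambda\iota$, $\lambda\in\C^*$, divides the class by $\lambda$ and does not change $R$. We conclude by lemma \ref{euler}.
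\end{proof}

We denote this non split ribbon by $\bX_2$.

\subsection{Line bundles on ribbons}

\begin{proposition}\label{pic}
A ribbon $R$ with $\Pic(R)\neq0$ is split. Hence $\Pic(\bX_2)=0$.
\end{proposition}

\begin{proof}
Consider the exact sequence $0\to N\to\kb^*\to\ko_X^*\to1$, whose first map is $a\mapsto1+\iota(a)$. By \eqref{van} it gives an exact sequence
\[0\lra\Pic(R)\lra\Pic(X)=\Z\overset{\delta}{\lra}H^2(X,N) .\]
If $\Pic(R)\neq0$, then $\delta$ is not injective. Its target is a complex vector space and has no torsion, so $\delta=0$. Thus $\ko_X(1)$ extends to a line bundle $H$ on $R$, and we have an exact sequence
\[0\lra N(1)\lra H\lra\ko_X(1)\lra0 .\]
By \eqref{van} again, $x_0,\ldots,x_m$ lift to sections of $H$. These have no common zero, so they define a morphism $R\to\P_m$. It restricts to the identity on $X$, so it is a retraction.
\end{proof}

\section{Roots of ribbons}

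\subsection{Construction}

Let $n\geq1$, let $L$ be a line bundle on $X$, and let $R=(X,\kb)$ be a ribbon with ideal $L^n$. Regard $L$ as a $\kb$-module through $\kb\to\ko_X$, and let
\[\ks=\kb\oplus L\oplus\cdots\oplus L^n\]
be its symmetric algebra over $\kb$, modulo the terms of degree $>n$. This algebra contains two copies of $L^n$, one inside $\kb$ and one in degree $n$, which we now identify. The sections $\iota(a)-a$, for $a\in L^n$, form a $\kb$-submodule $\kj\subset\ks$. It is annihilated by the terms of positive degree, so it is an ideal. Put
\[\ka=\ks/\kj=\kb\oplus M ,\qquad M=L\oplus\cdots\oplus L^{n-1} .\]
We call $R^{1/n}=(X,\ka)$ the {\em $n$-th root} of $R$. For $n=1$ it is $R$.

Over $U_i$, choose a splitting $\sigma_i$ and a generator $t$ of $L$. Then $\kb$ has the $\ko_{U_i}$-basis $1,\iota(t^n)$, so that
\begin{equation}\label{local}
\ka_{|U_i}=\ko_{U_i}[t]/(t^{n+1}) .
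\end{equation}
Hence $R^{1/n}$ is a primitive multiple scheme of multiplicity $n+1$, with associated line bundle $L$.

\begin{lemma}\label{roots}
{\bf 1 --} Up to isomorphism, $R^{1/n}$ depends only on $n$ and on the scheme $R$.

{\bf 2 --} If $R$ is split, then $R^{1/n}$ is trivial.

{\bf 3 --} We have $\Pic(R^{1/n})\simeq\Pic(R)$.
\end{lemma}

\begin{proof}
{\bf 1 --} Since $\Pic(X)=\Z$, the bundle $L$ is determined by $L^n$. Suppose that $\iota$ is replaced with $\lambda\iota$, and choose $\mu\in\C^*$ with $\mu^n=\lambda$. Multiplication by $\mu^j$ in degree $j$ is an automorphism of $\ks$. It sends $\lambda\iota(a)-a$ to $\lambda(\iota(a)-a)$, so it identifies the two quotients.

{\bf 2 --} A splitting gives $\kb=\ko_X\oplus\iota(L^n)$, and then $\ka$ is the algebra $\ko_X\oplus L\oplus\cdots\oplus L^n$.

{\bf 3 --} The ideal $\ki=\iota(L^n)\oplus M$ of $\ka$ is nilpotent, so $\exp:\ki\to1+\ki$ is an isomorphism of sheaves of groups, with inverse $\log$. Consider the morphism
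\[\kb^*\times M\lra\ka^* ,\qquad(b,u)\longmapsto b\exp(u) .\]
It commutes with the surjections of both sides onto $\ko_X^*$. On their kernels it is the bijection $(1+\iota(a),u)\mapsto\exp(\iota(a)+u)$. So it is an isomorphism, and $\Pic(R^{1/n})\simeq\Pic(R)\times H^1(X,M)$. The last factor is zero by \eqref{van}.
\end{proof}

\subsection{Extensions of trivial schemes}

\begin{proposition}\label{reduction}
Let $Y$ be a primitive multiple scheme of multiplicity $n+1\geq2$, with associated line bundle $L$. If $X_n$ is trivial, then $Y\simeq R^{1/n}$ for some ribbon $R$ with ideal $L^n$.
\end{proposition}

\begin{proof}
For $n=1$ take $R=Y$. Suppose that $n\geq2$, and write
\[\ko_Y/\ki^n=\ko_X\oplus L\oplus\cdots\oplus L^{n-1} .\]
Let $\kb$ and $\ke$ be the inverse images in $\ko_Y$ of the summands $\ko_X$ and $L$. Then $\kb$ is a subalgebra with $\kb/\ki^n=\ko_X$, and $\ke$ is a $\kb$-submodule of $\ki$. As $\ki^n\ke\subset\ki^{n+1}=0$, the exact sequence
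\[0\lra\ki^n\lra\ke\lra L\lra0\]
is a sequence of $\ko_X$-modules. We have $\ki^n\simeq L^n$ by \ref{ideal}\,(a), and
\[\Ext^1_{\ko_X}(L,L^n)=H^1(X,L^{n-1})=0\]
by \eqref{van}. So there is a $\kb$-linear section $s:L\to\ke$.

If $t$ is a local generator of $L$, then $s(t)^j$ generates the line bundle $\ki^j/\ki^{j+1}$ for $0\leq j\leq n$. In particular the $n$-th power of $s$ is an isomorphism $\iota:L^n\to\ki^n$, which makes $R=(X,\kb)$ a ribbon with ideal $L^n$.

Since $\ki^{n+1}=0$, the map $s$ extends to a morphism of $\kb$-algebras $\ks\to\ko_Y$. It vanishes on $\kj$ by the choice of $\iota$, so it induces $\ka\to\ko_Y$. Over $U_i$, view both sheaves as $\ko_{U_i}$-modules through $\sigma_i$. The basis $1,t,\ldots,t^n$ of \eqref{local} is sent to $1,s(t),\ldots,s(t)^n$. This is a basis of $\ko_Y$, because its terms give bases of the successive quotients $\ki^j/\ki^{j+1}$. Hence $\ka\simeq\ko_Y$.
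\end{proof}

\section{Primitive multiple schemes on projective spaces}

\subsection{The schemes $\bX_2$ and $\bX_4$}

Let $m=2$. The ideal of $\bX_2$ is the cube of $\ko_X(-1)$, so we can define
\[\bX_4=\bX_2^{1/3} .\]
It has multiplicity $4$ and associated line bundle $\ko_X(-1)$. By proposition \ref{pic} and lemma \ref{roots},~3,
\[\Pic(\bX_4)\simeq\Pic(\bX_2)=0 .\]
A trivial scheme retracts onto $X$, so it carries an extension of $\ko_X(1)$. A quasi-projective scheme with support $X$ carries a line bundle whose restriction to $X$ is ample. Therefore $\bX_2$ and $\bX_4$ are neither trivial nor quasi-projective.

\subsection{Proof of theorem \ref{main}}

It remains to show that there is no other non trivial scheme. Let $Y$ be a non trivial primitive multiple scheme with support $\P_m$, $m\geq2$, and associated line bundle $L$. Let $n\geq1$ be the least integer such that $X_{n+1}$ is not trivial.

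By proposition \ref{reduction}, $X_{n+1}\simeq R^{1/n}$ for a ribbon $R$ with ideal $L^n$. By lemma \ref{roots},~2, this ribbon is not split. Proposition \ref{ribbons} then gives
\[m=2 ,\qquad L^n\simeq\ko_X(-3) ,\qquad R\simeq\bX_2 .\]
So $n=1$ or $n=3$, and by lemma \ref{roots},~1, $X_{n+1}$ is isomorphic to $\bX_2$ or to $\bX_4$.

If $Y\neq X_{n+1}$, then by \ref{ideal}\,(b) the non trivial line bundle $L$ extends to the line bundle $\ki/\ki^{n+2}$ on $X_{n+1}$. This contradicts $\Pic(X_{n+1})=0$. Hence $Y=X_{n+1}$, and the theorem is proved. \qed

\end{document}
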